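\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Nahm transform for doubly-periodic instantons\\ with arbitrary compact structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfend}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}\newcommand{\proj}{\mathbb{P}^1}\newcommand{\HH}{\mathbb{H}}
\newcommand{\dual}{\hat{T}}\newcommand{\bxi}{\bar{\xi}}
\newcommand{\bz}{\bar{z}}\newcommand{\bw}{\bar{w}}
\newcommand{\NN}{\mathcal{N}}\newcommand{\VV}{\mathcal{V}}\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}\newcommand{\gr}{\mathcal{G}}
\newcommand{\alg}{\mathfrak{A}}\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
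\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rk}{rank}
\newtheorem{thm}{Theorem}\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We show that the Nahm transform takes tensor products of doubly-periodic instantons to convolutions of singular solutions of Hitchin's equations. This extends the Nahm correspondence from the unitary groups to all compact Lie groups, including the exceptional ones.
\end{abstract}

\section{Introduction}

Let $T=\C/\Lambda$ be an elliptic curve and give $X=T\times\C$ its flat metric. If $G$ is a compact Lie group, a {\em doubly-periodic $G$-instanton} is an anti-self-dual connection of finite energy on a principal $G$-bundle over $X$.

For $G=SU(2)$, Jardim \cite{J1,J2} proved that the Nahm transform identifies irreducible instantons with certain solutions of Hitchin's equations on the dual torus $\dual$ having simple poles. He assumed quadratic curvature decay, extensibility and a nontrivial asymptotic state, and he stated the analogous result for $SU(n)$. The asymptotics and the moduli space were studied by Biquard and Jardim \cite{BJ}. The most general result is Mochizuki's \cite{M1}: all $U(n)$-instantons of finite energy correspond to wild harmonic bundles on $\dual$. The purpose of this paper is to remove the restriction on the structure group.

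A reduction of structure group is given by parallel tensors, so we need to know what the transform does to tensor products. The answer involves the following objects, all defined on the dual torus without reference to instantons.
\begin{enumerate}
\item A {\em Nahm datum} $\VV$ is an admissible wild harmonic bundle on $\dual$ together with finitely many point masses, which account for flat summands. Its $L^2$-cohomology is denoted by $\HH(\VV)$.
\item The {\em convolution} $\VV_1\star\VV_2$ is the $L^2$ direct image of the external product under the addition map $\dual\times\dual\to\dual$. Integration along the fibres gives a product $\alpha\star\beta$ of harmonic forms.
\end{enumerate}
The unitary instanton attached to $\VV$ is written $\NN(\VV)$. Its fibre at the origin is $\HH(\VV)$.

Sections \ref{fred} and \ref{spin} contain the Fredholm theory and the estimates that we need. The convolution is constructed in section \ref{conv}, and section \ref{proof} is devoted to the following {\em product formula}.

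\begin{thm}\label{product}
The convolution of two Nahm data is a Nahm datum, and $\alpha\otimes\beta\mapsto\alpha\star\beta$ is a unitary, connection-preserving isomorphism
$$\NN(\VV_1)\otimes\NN(\VV_2)\longrightarrow\NN(\VV_1\star\VV_2).$$
\end{thm}

By a {\em Hermitian algebra} $\alg$ we mean a finite-dimensional Hermitian vector space with a bilinear product, not necessarily associative. Isomorphisms are required to be unitary. Every compact Lie group has the form $\Aut(\alg)$, as we recall in section \ref{groups}, where the main result is proved:

\begin{thm}\label{main}
Let $G=\Aut(\alg)$ be any compact Lie group. Applied to the associated bundle with fibre $\alg$, the Nahm transform induces a bijection between:
\begin{itemize}
\item gauge equivalence classes of doubly-periodic $G$-instantons; and
\item isomorphism classes of Nahm data $\VV$ equipped with a morphism $\mu:\VV\star\VV\to\VV$ such that $\HH(\VV)$, with the product $\mu(\alpha\star\beta)$, is isomorphic to $\alg$.
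\end{itemize}
\end{thm}

Nothing is assumed about irreducibility, the asymptotic state or the topology of the bundle, and $G$ need not be connected. For $\alg=\C^n$ with the zero product we recover Mochizuki's theorem, which is used in the proof. Matrix algebras give $PU(n)$ with any 't~Hooft flux. The octonions and the Albert algebra give $G_2$ and $F_4$.

Section \ref{groups} also shows that $\mu$ can be dispensed with when $G$ is connected and the holonomy is all of $G$. For example, instantons with holonomy $E_8$ and instanton number $k$ correspond to a class of $U(60k)$ solutions of Hitchin's equations, singled out by the way their convolution squares decompose (theorem \ref{exc}). Finally, we prove that instantons with full holonomy exist for every simply connected simple group and every integer $k\geq1$ (theorem \ref{exist}).

Several ideas come from elsewhere. For coherent sheaves on abelian varieties, the exchange of tensor and Pontryagin products is due to Mukai \cite{Mu}. Groups are recovered from convolution of perverse sheaves by Katz \cite{K} and by Kr\"amer and Weissauer \cite{KW}, and direct images of tame harmonic bundles are studied in \cite{DPS}. Our formula for the harmonic spinors of a tensor product is modelled on the ADHM calculus of \cite{CGT,CG,O}. Proposition \ref{parseval} is a relative of the isometry theorems of \cite{BvB,BJ}.

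\section{Fredholm theory on the dual torus}\label{fred}

We realise $\dual$ as the quotient of $\C$ whose characters are the functions $e_\lambda(\xi)=\exp(\lambda\bxi-\bar\lambda\xi)$, $\lambda\in\Lambda$. We use the measure $d\nu=i\,d\xi\wedge d\bxi$ and declare $d\xi,d\bxi$ orthonormal. We write $\alpha=\alpha_\xi d\xi+\alpha_{\bxi}d\bxi$ and $[f\,d\xi\wedge d\bxi]=f$. Inner products are linear in the first variable.

A {\em harmonic bundle} is a Hermitian bundle $V$ over $\dual\setminus S$, with $S$ finite, carrying a unitary connection $\hat\nabla$ and a Higgs field $\Phi\,d\xi$ such that
$$\hat\nabla_{\bxi}\Phi=0,\qquad[\hat\nabla_\xi,\hat\nabla_{\bxi}]+[\Phi,\Phi^*]=0.$$
We always assume that it is {\em wild}, meaning that the characteristic polynomial of $\Phi$ is meromorphic on $\dual$. The set $S$ may be enlarged at will. Morphisms are parallel maps commuting with $\Phi$ and $\Phi^*$. We call $V$ {\em admissible} if it has no summand which is a flat line bundle on all of $\dual$ with constant Higgs field.

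\subsection{The Hodge decomposition}

For $x=(z,w)\in\C^2$ put $B_1=\hat\nabla_{\bxi}+z$ and $B_2=\Phi+w$. These define a twisted harmonic bundle $V_x$, with operators
$$D''_xs=B_2s\,d\xi+B_1s\,d\bxi,\qquad D'_xs=-B_1^*s\,d\xi+B_2^*s\,d\bxi,$$
extended to forms as usual. Hitchin's equations say that $D''_x$ and $D'_x$ square to zero and anticommute. For compactly supported $s$,
\begin{equation}\label{kahler}
\ip{D''_xs}{\alpha}=-\ip{s}{[D'_x\alpha]},\qquad\ip{D'_xs}{\alpha}=\ip{s}{[D''_x\alpha]}.
\end{equation}
Hence both operators have the same laplacian on sections, namely $\Delta_x=B_1^*B_1+B_2^*B_2=[D''_xD'_x\,\cdot\,]$.

Let $\HH(V_x)$ be the space of square-integrable 1-forms killed by $D''_x$ and $D'_x$. Let $L^2_1(V)$ be the completion of $C_c^\infty(V)$ in the norm given by $\|s\|^2+\|\hat\nabla s\|^2+\|\Phi s\|^2+\|\Phi^*s\|^2$. Neither space changes when $S$ is enlarged, since points have zero capacity. By Kato's inequality, bounded sets of $L^2_1(V)$ are bounded in $L^4$. With the local Rellich lemma, this shows that the inclusion $L^2_1(V)\to L^2$ is compact.

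\begin{lem}\label{hodge}
If $V$ is admissible, then $\Delta_x:L^2_1\to(L^2_1)^*$ has an inverse $\gr_x$, which is smooth in $x$ and bounded on $L^2$ uniformly in $x$. There is an orthogonal decomposition, with projections smooth in $x$,
$$L^2\Omega^1(V)=\HH(V_x)\oplus D''_xL^2_1\oplus D'_xL^2_1.$$
The first two summands make up the $D''_x$-closed forms.
\end{lem}

\pf In view of (\ref{kahler}), it suffices to prove $\|D''_xs\|\geq c\|s\|$ with $c>0$ independent of $x$. Suppose that $\|s_i\|=1$ and $\|D''_{x_i}s_i\|=\|D'_{x_i}s_i\|\to0$. Multiplying by characters, we may assume that $z_i$ is bounded. By the inequalities of Kato and Poincar\'e, $|s_i|$ tends in $L^2$ to a nonzero constant. Since $(\Phi+w_i)s_i\to0$ on a disc away from $S$, the sequence $w_i$ is bounded too. Along a subsequence, $x_i\to x$ and $s_i$ converges locally to some $s\neq0$ with $D''_xs=D'_xs=0$. This section spans a summand of the excluded kind. \pfend

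\subsection{The unitary correspondence}

The spaces $\HH(V_x)\subset L^2\Omega^1(V)$ form a bundle over $\C^2$, with the connection given by orthogonal projection. The maps $e_\lambda^{-1}:\HH(V_x)\to\HH(V_{x+(\lambda,0)})$ make it descend to a bundle $\NN(V)$ on $X$. For $\eta\in\dual$, let $L_\eta$ be the flat line bundle on $X$ defined in the same way by the constants $e_\lambda(\eta)^{-1}$. For a unitary instanton $E$ put $k(E)=\frac1{8\pi^2}\int_X\Tr(F\wedge F)$.

\begin{thm}[Mochizuki \cite{M1}]\label{moch}
The transform $\NN$ is a bijection from isomorphism classes of irreducible admissible harmonic bundles to isomorphism classes of irreducible non-flat unitary instantons, and $k(\NN(V))=\rk V$. For any unitary instanton $E$ and all but finitely many $\eta$, the square-integrable harmonic $(0,1)$-forms with values in $E\otimes L_\eta$ form a space of dimension $k(E)$.
\end{thm}

These last spaces are the fibres of the inverse transform. Their dimension follows by Riemann--Roch from the holomorphic description in \cite{M1}, where $k(E)$ is identified with a second Chern number on $T\times\proj$.

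A {\em Nahm datum} is a formal sum $\VV=V\oplus\bigoplus_\eta U_\eta\delta_\eta$, where $V$ is an admissible harmonic bundle, possibly zero, and the $U_\eta$ are finite-dimensional Hermitian spaces, almost all zero. Morphisms act on each term separately. We put
$$\HH(\VV)=\HH(V)\oplus\bigoplus U_\eta,\qquad\NN(\VV)=\NN(V)\oplus\bigoplus U_\eta\otimes L_\eta.$$
The functor $\NN$ is linear and commutes with adjoints. By theorem \ref{moch} and semisimplicity, it is an equivalence from Nahm data to unitary instantons with parallel maps, and it matches unitary isomorphisms.

\subsection{Duals and tensor products}

The dual $V^\vee$ has Higgs field $-\Phi^td\xi$. Let $s\mapsto s^\dagger$ be the antilinear map $V\to V^\vee$ given by the metric, and put $j\alpha=\alpha_{\bxi}^\dagger\,d\xi-\alpha_\xi^\dagger\,d\bxi$. Then
\begin{equation}\label{jay}
jD''s=D's^\dagger,\qquad jD's=-D''s^\dagger,
\end{equation}
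so $j$ maps $\HH(V)$ antiunitarily onto $\HH(V^\vee)$. Let $\sigma_\eta(\xi)=\eta-\xi$. Dualising and pulling back by $\sigma_\eta$ each reverse the sign of the twist. Hence $\sigma_\eta^*j$ gives an isomorphism
\begin{equation}\label{duality}
\NN(V)^*\otimes L_\eta\simeq\NN(\sigma_\eta^*V^\vee).
\end{equation}

From now on $V_1,V_2$ are admissible harmonic bundles with singular sets $S_i$ and ranks $k_i$, and $E_i=\NN(V_i)$ has rank $n_i$. We put
$$W_\eta=V_1\otimes\sigma_\eta^*V_2=\Hom(\sigma_\eta^*V_2^\vee,V_1).$$
If $\eta\notin S_1+S_2$, the two factors have disjoint singular sets.

\begin{lem}\label{index}
If $\eta\notin S_1+S_2$, then $W_\eta$ is admissible and $\dim\HH(W_\eta)=n_1k_2+n_2k_1$.
\end{lem}

\pf If $W_\eta$ were not admissible, $V_1$ and a twist of $\sigma_\eta^*V_2^\vee$ would have a common summand, which would be smooth on all of $\dual$. On such a bundle, integration by parts gives $\|\hat\nabla_\xi\Phi\|^2+\|[\Phi,\Phi^*]\|^2=0$. It is therefore a sum of flat line bundles with constant Higgs fields, a contradiction.

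By lemma \ref{hodge}, the Dirac operator $(s,t)\mapsto D''s+D't$ of an admissible bundle is injective on $L^2_1\oplus L^2_1$, with cokernel $\HH$. We compute its index by excision. Let $U$ be a Hermitian bundle of rank $k_1k_2$ on all of $\dual$, with any unitary connection and zero Higgs field. Its Dirac operator has index $\deg U-\deg U=0$. Trivialising whatever is smooth near each puncture, we obtain there a unitary isomorphism
$$W_\eta\oplus U\simeq V_1^{\oplus k_2}\oplus(\sigma_\eta^*V_2)^{\oplus k_1}.$$
The obstruction to extending it over the punctured torus is a relative first Chern number, which vanishes for a suitable choice of $\deg U$. The two Dirac operators then differ by a bounded term of order zero, which is compact from $L^2_1$ to $L^2$. So their indices agree. \pfend

\section{Harmonic spinors and their asymptotic behaviour}\label{spin}

Let $V$ be admissible and $E=\NN(V)$. Let $v(x):E_x\to L^2\Omega^1(V)$ be the inclusion, and define $a(x),b(x):E_x\to L^2_1(V)$ by
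$$a=-\gr_xv_{\bxi},\qquad b=-\gr_xv_\xi.$$
By elliptic regularity $v,a,b$ are smooth on $\C^2\times(\dual\setminus S)$. The symbol $\nabla$ will always denote covariant differentiation in $x$, and we often drop the subscript $x$.

The image of $\nabla v$ is orthogonal to $E_x$. Differentiating the relations $\ip{v}{D''_xs}=\ip{v}{D'_xs}=0$, we therefore find
\begin{equation}\label{system}
\nabla_{\bz}v=D''a,\quad\nabla_{\bw}v=D''b,\quad\nabla_zv=-D'b,\quad\nabla_wv=D'a.
\end{equation}
The curvature of $E$ has type $(1,1)$. Moreover $D''_x$ is holomorphic in $x$, $D'_x$ is antiholomorphic, and both are injective on $L^2_1$. Thus (\ref{system}) implies
\begin{equation}\label{dirac}
\nabla_{\bz}b-\nabla_{\bw}a=0,\qquad\nabla_za+\nabla_wb=0.
\end{equation}
In other words, the value of $\psi=a\,d\bz+b\,d\bw$ at a point $\eta\notin S$ is a harmonic $(0,1)$-form on $X$, with values in $E^*\otimes L_\eta$ tensored with the fibre of $V$ at $\eta$.

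A function of $x$ is {\em rapidly decreasing} if it is $O(|w|^{-l})$ for every $l$, locally uniformly in $z$.

\begin{lem}\label{decay}
The $L^2$-norms of $v,a,b$ over $\dual$ are bounded in $x$. On each compact subset of $\dual\setminus S$, all their $C^l$-norms are rapidly decreasing.
\end{lem}

\pf The first statement follows from lemma \ref{hodge}. The equations $D''v=D'v=0$ give
$$\Delta_xv_\xi=[B_1^*,B_2]v_{\bxi}+[B_2^*,B_2]v_\xi$$
and a similar formula for $v_{\bxi}$. So $f=(v_\xi,v_{\bxi},a,b)$ satisfies $\Delta_xf=Rf$, where $R$ is an endomorphism independent of $x$. For a cut-off function $\chi$ supported in a compact set $K\subset\dual\setminus S$ and for large $|w|$,
$$(|w|-C)^2\|\chi f\|^2\leq\|D''_x(\chi f)\|^2={\rm Re}\ip{Rf}{\chi^2f}+\|(\partial_{\bxi}\chi)f\|^2\leq C\|f\|^2_{L^2(K)}.$$
Iteration gives rapid decay in $L^2_{\rm loc}$. Interior elliptic estimates for $\Delta_x$ lose only powers of $|w|$. \pfend

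\begin{lem}\label{norm}
Let $c_0=\pi^2/\nu(\dual)$. For every $\eta\notin S$,
$$\int_X\big(a(x,\eta)a(x,\eta)^*+b(x,\eta)b(x,\eta)^*\big)\,dx=c_0\,{\rm Id}.$$
\end{lem}

\pf Take $s\in C_c^\infty(V)$, and put $u=\gr_xs$ and $f(x)=\ip us$. Then $|a^*s|$ and $|b^*s|$ are the norms of the harmonic projections of $u\,d\bxi$ and $u\,d\xi$. By lemma \ref{hodge},
\begin{align*}
|a^*s|^2+|b^*s|^2&=2\|u\|^2-\sum_{i=1}^2\big(\ip{\gr B_iu}{B_iu}+\ip{\gr B_i^*u}{B_i^*u}\big)\\
&=-(\partial_z\partial_{\bz}+\partial_w\partial_{\bw})f.
\end{align*}
The second equality comes from differentiating $\gr_x=\Delta_x^{-1}$, using $\partial_{\bz}\Delta_x=B_1$ and $\partial_{\bw}\Delta_x=B_2$.

Write $\Delta_x=|x|^2+A_x$, where the differential operator $A_x$ is affine in $x$. Then
$$\gr_xs=|x|^{-2}s-|x|^{-4}A_xs+|x|^{-6}A_x^2s-|x|^{-6}\gr_xA_x^3s,$$
so $f=\|s\|^2|x|^{-2}+O(|x|^{-3})$ on $\C^2$. Since $f$ is superharmonic, its flux through large spheres is monotone, and the limit is determined by this leading term. Hence
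$$\int_{\C^2}\big(|a^*s|^2+|b^*s|^2\big)\,dx=\pi^2\|s\|^2.$$
Translating $x$ by $(\lambda,0)$ has the same effect on the integrand as multiplying $s$ by $e_\lambda$. By Parseval's formula for Fourier series, the left side equals
$$\nu(\dual)\int_{\dual}\int_X\big(|a(x,\eta)^*s(\eta)|^2+|b(x,\eta)^*s(\eta)|^2\big)\,dx\,d\nu(\eta).$$
The inner integral is continuous in $\eta$ by lemma \ref{decay}, and $s$ is arbitrary. \pfend

\section{Convolution of Nahm data}\label{conv}

The external product $V_1\boxtimes V_2$ over $Y=(\dual\setminus S_1)\times(\dual\setminus S_2)$ carries operators $D''$ and $D'$, defined by the Leibniz rule. Let $m:Y\to\dual$ be the addition map. We parametrise its fibre $C_\eta$ by $\xi=\xi_1$, so that $V_1\boxtimes V_2$ restricts to $W_\eta$. Twisting both factors by $x$ adds $m^*(z\,d\bar\eta+w\,d\eta)$ to $D''$, and so has no effect along the fibres.

\paragraph{The bundle.}
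For $\eta\notin S_1+S_2$ let $(V_{12})_\eta=\HH(W_\eta)$, with the $L^2$ metric. For a 1-form $\gamma$ on $Y$, we write $P\gamma$ for the harmonic projection of its restriction to the fibres.

Near such a point $\eta_0$, choose a function $\chi(\xi_1)$ equal to $1$ near $S_1$ and to $0$ near $\eta_0-S_2$. Lift each constant vector field $t$ on $\dual$ to $\tilde t=((1-\chi)t,\chi t)$. Parallel transport along the flows of these lifts identifies $W_{\eta_0}$ with the nearby $W_\eta$. Near each puncture, this identification is the identity on the singular factor and is smooth on the other. It therefore preserves $L^2$ and $L^2_1$, and it turns $D''$ and $D'$ into smooth families of bounded operators $L^2_1\to L^2$.

A {\em smooth family} in $L^2$ or $L^2_1$ will mean one which is smooth in these trivialisations and also smooth on $Y$. By lemmas \ref{hodge} and \ref{index} and elliptic regularity, $P$ and the fibrewise Green's operator preserve smooth families. In particular $V_{12}$ is a smooth Hermitian bundle.

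\paragraph{Connection and Higgs field.}
We work locally in $\eta$. Call a 1-form $\gamma$ on $Y$ {\em regular} if its restrictions to the fibres form a smooth family in $L^2$ and the sections $\gamma(\tilde t)$ form smooth families in $L^2_1$. Then $\iota_{\tilde t}D''\gamma$ is square-integrable on each fibre, since it involves only $\eta$-derivatives of $\gamma$ and fibrewise derivatives of $\gamma(\tilde t)$. Call a 2-form regular if its coefficients form smooth families in $L^2$. These notions do not depend on $\chi$.

Suppose that a 2-form $\omega$ restricts to zero on the fibres, and that $\iota_{\tilde t}\omega$ is square-integrable on them. We define a $V_{12}$-valued 1-form by
$$(m_*\omega)(t)=P(\iota_{\tilde t}\omega).$$
Note that {\em $m_*D''\gamma=0$ if $\gamma$ is regular, is closed on the fibres, and has $P\gamma=0$}. Indeed, lemma \ref{hodge} then gives $\gamma=D''s+s_1d\eta+s_2d\bar\eta$, with $s,s_1,s_2$ smooth families in $L^2_1$, and $PD''s_i=0$. This remark makes the next two definitions unambiguous.

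First, extend a section $M$ of $V_{12}$ to a regular 1-form $\gamma$, and put
$$D''M=m_*D''\gamma.$$
The $(0,1)$-part of this operator is a holomorphic structure, which together with the metric defines the connection of $V_{12}$. The $(1,0)$-part is the Higgs field.

Second, let $\omega$ be any regular 2-form. Choose a regular $\gamma$ with $P\gamma=0$ and $D''\gamma=\omega$ on the fibres, for instance by extending $D'\gr[\omega]$. Put $m_*\omega=m_*(\omega-D''\gamma)$. Then
\begin{equation}\label{chain}
m_*D''_x\gamma=D''_xP\gamma
\end{equation}
whenever $\gamma$ and $D''\gamma$ are regular. For $x=0$, this follows on splitting $\gamma$ into an extension of $P\gamma$ and a remainder. The twist adds $(z\,d\bar\eta+w\,d\eta)P\gamma$ to both sides.

For $\alpha\in E_{1,x}$ and $\beta\in E_{2,x}$, the 2-form $\alpha(\xi_1)\wedge\beta(\xi_2)$ is regular. The $V_{12}$-component of $\alpha\star\beta$ is defined to be $m_*(\alpha\wedge\beta)$.

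\paragraph{Point masses.}
For $\eta\in\dual$, let $U_\eta$ be the space of morphisms $\tau:\sigma_\eta^*V_2^\vee\to V_1$, regarded as parallel sections of $W_\eta$. By lemma \ref{index} it vanishes unless $\eta\in S_1+S_2$. Put
$$\ell_\tau(\alpha\otimes\beta)=\int_{\dual}\ip{[\alpha\wedge\sigma_\eta^*\beta]}{\tau}\,d\nu.$$
We define $|\tau|$ as the norm of the functional $\ell_\tau$ on $\HH(V_1)\otimes\HH(V_2)$; we shall see that it is positive for $\tau\neq0$. The $U_\eta$-component of $\alpha\star\beta$ is defined by $\ip{\alpha\star\beta}{\tau}=\ell_\tau(\alpha\otimes\beta)$, and
$$V_1\star V_2=V_{12}\oplus\bigoplus_\eta U_\eta\delta_\eta.$$
Finally, convolution with $U\delta_\eta$ means translating by $\eta$ and tensoring with $U$, both for data and for harmonic forms. We extend $\star$ to all Nahm data by additivity.

\section{Proof of the product formula}\label{proof}

Let $(v_i,a_i,b_i)$ be the objects of section \ref{spin} for $V_i$. On $E_1\otimes E_2$ define the following maps into forms on $Y$:
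$$\bv=v_1\wedge v_2,\qquad\ba=a_1v_2-v_1a_2,\qquad\bb=b_1v_2-v_1b_2.$$
Writing $\mathbf h=b_1a_2-a_1b_2$, we obtain from (\ref{system}) and (\ref{dirac})
\begin{gather}
\nabla_{\bz}\bv=D''_x\ba,\qquad\nabla_{\bw}\bv=D''_x\bb,\label{system2}\\
\nabla_{\bz}\bb-\nabla_{\bw}\ba=D''_x\mathbf h,\qquad\nabla_z\ba+\nabla_w\bb=D'_x\mathbf h.\label{dirac2}
\end{gather}
Fix $\eta\notin S_1+S_2$. Near each point of $C_\eta$, punctures included, lemma \ref{decay} applies to at least one of the two factors. Hence $\bv,\ba,\bb$ are regular, and their $L^2$-norms on $C_\eta$, as well as those of their $\eta$-derivatives, are rapidly decreasing. Also $\mathbf h$ takes values in $L^2_1(W_\eta)$. By (\ref{dirac2}),
$$\Psi=P\ba\,d\bz+P\bb\,d\bw$$
is a rapidly decreasing harmonic form on $X$ with values in $(E_1\otimes E_2)^*\otimes L_\eta\otimes(V_{12})_\eta$.

\subsection{A Parseval identity}

The main step is to show that $\Psi$ has the normalisation of lemma \ref{norm}. For $M,N\in L^2\Omega^1(W_\eta)$ put
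$$I(M,N)=\int_X\big(\ip{\ba^*M}{\ba^*N}+\ip{\bb^*M}{\bb^*N}\big)\,dx,$$
where the adjoints are taken after restriction to $C_\eta$.

\begin{prop}\label{parseval}
$I(M,N)=c_0\ip MN$ for all $M,N\in\HH(W_\eta)$.
\end{prop}

We first treat forms which avoid one of the two singular sets. This will spare us any analysis of the singularities.

\begin{lem}\label{half}
The same identity holds if $N$ is harmonic, and $M$ is smooth, square-integrable, $D''$-closed, and zero either near $\eta-S_2$ or near $S_1$.
\end{lem}

\pf By symmetry we may assume that $M$ vanishes near $S'=\eta-S_2$. Write $(v,a,b)=(v_1,a_1,b_1)$. Let $(v',a',b')$ be the corresponding objects for $V'=\sigma_\eta^*V_2^\vee$. Under (\ref{duality}),
$$v'=\sigma_\eta^*jv_2,\qquad a'=\sigma_\eta^*b_2^\dagger,\qquad b'=-\sigma_\eta^*a_2^\dagger.$$
Regard $M$ as a form with values in $\Hom(V',V_1)$. Then $p_M=-\bb^*M$ and $q_M=\ba^*M$ are the maps $\NN(V')_x\to E_{1,x}$ given by
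\begin{equation}\label{pq}
p_M=v^*(Ma')+b^*[M\wedge v'],\qquad q_M=v^*(Mb')-a^*[M\wedge v'].
\end{equation}
The same formulas hold for $N$.

Since $M\wedge v'$ is square-integrable, we may put $g=\gr[M\wedge v']$ and $\gamma=D'g$, so that $D''\gamma=M\wedge v'$. By (\ref{system}), the square-integrable forms $Ma'+\nabla_{\bz}\gamma$ and $Mb'+\nabla_{\bw}\gamma$ are $D''$-closed. Differentiating $v^*\gamma=0$ and using (\ref{system}) and (\ref{kahler}) gives
$$v^*\nabla_{\bz}\gamma=b^*[M\wedge v'],\qquad v^*\nabla_{\bw}\gamma=-a^*[M\wedge v'].$$
The Hodge decompositions of the two closed forms are therefore
\begin{equation}\label{dec}
Ma'+\nabla_{\bz}\gamma=vp_M+D''s,\qquad Mb'+\nabla_{\bw}\gamma=vq_M+D''t,
\end{equation}
where $s=\gr D''^*(Ma'-g\,d\xi)$ and $t=\gr D''^*(Mb'+g\,d\bxi)$.

Apply $\nabla_{\bz}$ to the second equation and $\nabla_{\bw}$ to the first, and subtract. The left sides cancel by (\ref{dirac}). The $D''$-exact part of what remains gives
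\begin{equation}\label{third}
bp_M-aq_M=\nabla_{\bz}t-\nabla_{\bw}s.
\end{equation}
Put $n=[N\wedge v']$. Using (\ref{pq}) for $N$, and then (\ref{dec}) and (\ref{third}), we get
\begin{align*}
\ip{p_M}{p_N}+\ip{q_M}{q_N}
={}&\ip{vp_M}{Na'}+\ip{vq_M}{Nb'}+\ip{bp_M-aq_M}{n}\\
={}&\ip{Ma'+\nabla_{\bz}\gamma-D''s}{Na'}\\
&+\ip{Mb'+\nabla_{\bw}\gamma-D''t}{Nb'}+\ip{\nabla_{\bz}t-\nabla_{\bw}s}{n}.
\end{align*}
All these integrals over $\dual$ converge. Away from $S'$ both entries are in $L^2$, while near $S'$ the first entry is smooth and the second is in $L^1$.

The sections $s\,a'^\dagger$ and $t\,b'^\dagger$ belong to $L^2_1(W_\eta)$, since at each puncture one factor is smooth. So $N$ is orthogonal to their images under $D''$. By (\ref{jay}) and (\ref{system}), this says that
\begin{align*}
\ip{D''s}{Na'}&=\ip{s}{[N\wedge D'a']}=\ip{s}{\nabla_wn},\\
\ip{D''t}{Nb'}&=\ip{t}{[N\wedge D'b']}=-\ip{t}{\nabla_zn}.
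\end{align*}
Since also $\nabla_za'+\nabla_wb'=0$, we arrive at
\begin{align*}
\ip{p_M}{p_N}+\ip{q_M}{q_N}={}&\ip{Ma'}{Na'}+\ip{Mb'}{Nb'}\\
&+\partial_{\bz}\big(\ip{\gamma}{Na'}+\ip tn\big)+\partial_{\bw}\big(\ip{\gamma}{Nb'}-\ip sn\big).
\end{align*}

By lemma \ref{decay}, the forms $M\wedge v'$, $Ma'$ and $Mb'$ decrease rapidly in $L^2$. By lemma \ref{hodge}, so do $g,\gamma,s,t$. Interior elliptic estimates show that the latter also decrease rapidly in the supremum norm near $S'$, where $V_1$ is smooth and $M=0$. The two expressions in brackets are thus rapidly decreasing functions on $X$, and their derivatives contribute nothing to the integral over $X$. The remaining terms integrate to $c_0\ip MN$, by Fubini's theorem and lemma \ref{norm} for $V'$. \pfend

\paragraph{Proof of proposition \ref{parseval}.}
Let $\Phi\,d\xi$ be the Higgs field of $W_\eta$, and suppose first that $\det\Phi\not\equiv0$. Choose small discs around the points of $\eta-S_2$ such that $\Phi$ is invertible on collars of their boundaries. On the collars $M=D''s$, with $s=\Phi^{-1}M_\xi$. Cutting off $s$ produces a closed form $M_1$ which equals $M$ outside the discs and vanishes near their centres. Lemma \ref{half} applies to both $M_1$ and $M-M_1$, and the identity follows.

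In general, twist $V_1$ by $(0,y)$. This replaces $\Phi$ by $\Phi+y$, so the previous case applies for all small $y\neq0$. As $y\to0$ the harmonic projections converge, by lemmas \ref{hodge} and \ref{index}. The maps $\ba$ and $\bb$ converge for each $x$, and they decrease rapidly uniformly in $y$. The identity therefore passes to the limit. \pfend

\subsection{Matching the convolution with the tensor product}

We can now prove theorem \ref{product}. If one datum is a point mass the statement is clear, because translation by $\eta$ tensors $\NN(\VV)$ with $L_\eta$. So consider $V_1\star V_2$. By theorem \ref{moch},
$$E_1\otimes E_2=E^\flat\oplus\NN(V_3),$$
with $E^\flat$ flat and $V_3$ admissible. Let $v_3$ and $\psi_3$ be the objects of section \ref{spin} for $V_3$, extended by zero on $E^\flat$.

\paragraph{The flat part.}
By (\ref{duality}) and the equivalence of categories, $U_\eta$ is identified with the space of parallel maps $L_\eta\to E_1\otimes E_2$. Let $\hat\tau$ be the parallel section over $\C^2$ corresponding to $\tau$. Then
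$$\ip{\alpha\otimes\beta}{\hat\tau}=\ip{\alpha}{\tau\,\sigma_\eta^*j\beta}=\ell_\tau(\alpha\otimes\beta).$$
Hence $|\tau|=|\hat\tau|$, and $E^\flat=\bigoplus U_\eta\otimes L_\eta$ isometrically. Moreover, the point mass part of $\alpha\star\beta$ is the orthogonal projection of $\alpha\otimes\beta$ to $E^\flat$.

\paragraph{The bundle and its metric.}
The form $\Tr F_{E_i}$ vanishes, because its components are square-integrable harmonic functions on $X$. Therefore
$$\rk V_3=k(E_1\otimes E_2)=n_1k_2+n_2k_1=\rk V_{12}.$$
For $\eta$ outside a finite set, this is also the dimension of the space $\mathcal K_\eta$ of square-integrable harmonic $(0,1)$-forms with values in $(E_1\otimes E_2)^*\otimes L_\eta$. Contraction with $\psi_3$ and with $\Psi$ gives maps
$$(V_3)_\eta^*\longrightarrow\mathcal K_\eta\longleftarrow(V_{12})_\eta^*.$$
By lemma \ref{norm} and proposition \ref{parseval}, they are the same multiple of isometric embeddings, so both are bijective. Thus there is a unique unitary map $\phi_\eta:(V_3)_\eta\to(V_{12})_\eta$ with $\Psi=\phi\,\psi_3$. It is smooth in $\eta$, since locally it is determined by this equation at finitely many points $x$.

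\paragraph{The connection and the Higgs field.}
Put $f=m_*\bv-\phi\,v_3$. By (\ref{system}), (\ref{chain}) and (\ref{system2}),
$$\nabla_{\bz}f=D''_x(\phi\,a_3)-\phi\,D''_xa_3=(D''\phi)a_3,\qquad\nabla_{\bw}f=(D''\phi)b_3.$$
Fix $\eta$. Then $f$ is a rapidly decreasing section on $X$, and $\bar\partial f=(D''\phi)\psi_3$ is harmonic and rapidly decreasing. Integration by parts gives $\bar\partial f=0$. By lemma \ref{norm}, it follows that $D''\phi=0$. Furthermore $|f|^2$ is subharmonic and tends to zero, so $f=0$.

The unitary map $\phi$ therefore identifies the holomorphic structures and Higgs fields of $V_3$ and $V_{12}$, hence also their connections. In particular $V_{12}$ is an admissible wild harmonic bundle. The equation $f=0$ says that $m_*(\alpha\wedge\beta)$ is the image under $\NN(\phi)$ of the projection of $\alpha\otimes\beta$ to $\NN(V_3)$. Theorem \ref{product} is proved. \pfend

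\section{Instantons with arbitrary structure group}\label{groups}

Gordeev and Popov \cite[Theorem 1]{GP} showed that every complex linear algebraic group is the full automorphism group of a finite-dimensional algebra $\alg$. Apply this to $G_\C$, and give $\alg$ a $G$-invariant Hermitian metric. The unitary automorphisms form a compact subgroup of $G_\C$ containing $G$, hence equal to $G$. So every compact Lie group is covered by theorem \ref{main}.

\paragraph{Proof of theorem \ref{main}.}
A $G$-instanton determines a unitary instanton $E$ with fibre $\alg$ and a parallel product $E\otimes E\to E$. Conversely, suppose that a unitary instanton $E$ has a parallel product, and that its fibre at the origin is isomorphic to $\alg$. Then the isomorphisms $\alg\to E_x$ form a principal $G$-bundle preserved by the connection. These constructions are mutually inverse. They preserve finiteness of the energy, because $G$ acts faithfully on $\alg$.

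Now write $E=\NN(\VV)$. By theorem \ref{product} and the equivalence of categories, the parallel products on $E$ are precisely the maps $\alpha\otimes\beta\mapsto\mu(\alpha\star\beta)$, for a unique morphism $\mu:\VV\star\VV\to\VV$. A unitary isomorphism $\phi:\VV\to\VV'$ respects the products on the instantons if and only if $\phi\mu=\mu'(\phi\star\phi)$. Since the fibre of $E$ at the origin is $\HH(\VV)$, the theorem follows. \pfend

\subsection{Instantons with full holonomy}

By the {\em holonomy} of a connection we mean the closure of its holonomy group. Let $G$ be connected, and let its irreducible representations $R_\lambda$ satisfy $R_\kappa\otimes R_\lambda=\bigoplus_\rho c_{\kappa\lambda}^\rho R_\rho$.

\begin{thm}\label{fusion}
The Nahm transforms of the associated bundles give a bijection between:
\begin{itemize}
\item gauge equivalence classes of $G$-instantons with holonomy $G$; and
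\item families $(\VV_\lambda)$ of distinct isomorphism classes of irreducible Nahm data such that $\VV_\kappa\star\VV_\lambda\simeq\bigoplus_\rho c_{\kappa\lambda}^\rho\VV_\rho$.
\end{itemize}
\end{thm}

\pf An instanton gives such a family by theorem \ref{product}. Conversely, let $\Gamma$ be the free group on the set of piecewise smooth based loops in $X$. Connections are determined up to gauge by their holonomy representations of $\Gamma$. By theorem \ref{product}, the holonomies of the $\NN(\VV_\lambda)$ define a homomorphism from the representation semiring of $G_\C$ to that of $\Gamma$, taking irreducibles to irreducibles. Kazhdan, Larsen and Varshavsky \cite[Theorem 1.5]{KLV} proved that any such homomorphism is induced by some $r:\Gamma\to G_\C$, unique up to conjugation.

The holonomies are unitary, so $r$ may be conjugated into $G$, and it is then unique up to conjugation in $G$. Its image is dense by the Peter--Weyl theorem, since the $R_\lambda\circ r$ are irreducible and distinct. Choose a faithful representation $R=\bigoplus R_{\lambda_i}$. The instanton $\bigoplus\NN(\VV_{\lambda_i})$ has holonomy representation $R\circ r$, so it reduces to a $G$-instanton with holonomy representation $r$. \pfend

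\subsection{The exceptional groups}

For the exceptional groups a single harmonic bundle is enough. Exchanging the two factors of $V\boxtimes V$ induces an involution of $V\star V$, which takes $\alpha\star\beta$ to $-\beta\star\alpha$. Denote its $+1$ and $-1$ eigenspaces by $\Lambda^2_\star V$ and $S^2_\star V$. By theorem \ref{product}, their transforms are $\Lambda^2\NN(V)$ and $S^2\NN(V)$.

If $G$ has simple Lie algebra $\g$ with dual Coxeter number $h^\vee$, the {\em instanton number} is $k(E)/2h^\vee$, where $E$ is the complexified adjoint bundle.

\begin{thm}\label{exc}
Let $\g$ be a compact exceptional simple Lie algebra and $G=\Aut(\g)$. The Nahm transform of the adjoint bundle gives a bijection between:
\begin{itemize}
\item gauge equivalence classes of $G$-instantons with instanton number $k$ whose holonomy contains the identity component of $G$; and
\item isomorphism classes of irreducible admissible harmonic bundles $V$ of rank $2h^\vee k$, with $V\simeq\sigma_0^*V^\vee$ and $\dim\HH(V)=\dim\g$, such that $\Lambda^2_\star V$ is the sum of $V$ and one irreducible datum, and $S^2_\star V$ is the sum of three irreducible data.
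\end{itemize}
\end{thm}

\pf For these Lie algebras, $\Lambda^2\g$ is the sum of $\g$ and one irreducible module of another dimension, and $S^2\g$ is the sum of three irreducible modules of distinct dimensions; see \cite{D}. So the map is well defined. It is injective because the bracket is, up to a scalar, the only parallel map $\Lambda^2E\to E$.

Conversely, let $V$ be as stated and put $n=\dim\g\in\{14,52,78,133,248\}$. The holonomy $H$ of $\NN(V)$ acts on $R=\HH(V)$. This representation is irreducible and self-dual, and $\Lambda^2R=R\oplus R'$ with $R'$ irreducible. As $\Lambda^2R$ has no invariants, $H\subset O(n)$. The Lie algebra $\h$ is nonzero because $\NN(V)$ is not flat, so the submodule $\h_\C\subset\Lambda^2R$ is $R$, $R'$ or $\Lambda^2R$. The last case is impossible, since $\Lambda^2R$ is irreducible under $SO(n)$.

Suppose that $\h_\C=R'$. Then $\h$ has dimension $n(n-3)/2$ and rank at most $n/2$, and it is a sum of isomorphic simple ideals. Their Coxeter number $c$ satisfies $\dim\h=(c+1)\rk\h$, so $c\geq n-4\geq10$. A simple Lie algebra with $c\geq10$ and a nontrivial real representation of dimension at most $c+4$ is some $\mathfrak{so}(l)$, and here $l\geq n-3$. The bound on the rank leaves room for only one such ideal, so $l(l-1)=n(n-3)$. This is impossible, because $n(n-3)$ lies strictly between $(n-2)(n-3)$ and $(n-1)(n-2)$.

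Hence $R$ is the adjoint representation of $H$. It is faithful and irreducible, so $\h$ is a sum of simple ideals permuted transitively by $H$. If there were more than one, $S^2R$ would have at least four summands: two in the span of the Killing forms of the ideals, one among the traceless forms on the ideals, and one among the mixed terms. So $\h$ is simple of dimension $n$. Apart from $\g$, the only possibilities are $B_6$ and $C_6$ when $n=78$, and for these $S^2\h$ has four summands.

Thus $\h\simeq\g$, and $H$ is an open subgroup of $\Aut(\g)$. Therefore $\NN(V)$ is the adjoint bundle of an instanton of the required kind. \pfend

\subsection{Existence}

We finish by showing that these correspondences are not empty. For $SU(2)$, see \cite{J3}.

\begin{thm}\label{exist}
If $G$ is simple and simply connected, then for every integer $k\geq1$ there is a doubly-periodic instanton with holonomy $G$ and instanton number $k$. Every connected compact Lie group is the holonomy of some doubly-periodic instanton.
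\end{thm}

We use the following case of \cite[Theorem 2.5, Corollary 2.10]{M2}. Let $(\EE,h_0)$ be a Hermitian holomorphic bundle on $X$ whose curvature is traceless and square-integrable, and whose mean curvature has compact support. Suppose that every nonzero proper saturated subsheaf has negative degree, the degree being the Chern--Weil integral for $h_0$ (possibly $-\infty$). Then there is a metric $h$, mutually bounded with $h_0$, whose Chern connection is an instanton with the same value of $\int\Tr(F\wedge F)$.

\medskip
\pf {\em The holomorphic bundle.} Let $Q_0\to T$ be a flat bundle for a maximal torus of $G$, such that the line bundles attached to the roots are nontrivial and distinct. Choose a homomorphism $SL_2(\C)\to G_\C$, conjugate to that of the highest root, such that the image $e$ of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ has a nonzero component in every root space. This is possible because the orbit of $e$ is an irreducible variety spanning $\g_\C$.

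Over $\{|z|<\epsilon\}\times\proj$, consider the $SL_2$-bundle which has the frame $(f_1,f_2)$ where $z\neq0$, and the frames
$$\big(f_1,\ f_2+(zw)^{-1}f_1\big)\ \text{ where }w\neq0,\qquad\big(z^{-1}f_1+wf_2,\ zf_2\big)\ \text{ where }w\neq\infty.$$
It is the elementary modification along $z=0$, with quotient $\mathcal O_{\proj}(1)$, of the bundle spanned by $z^{-1}f_1$ and $f_2$. So its relative second Chern number is $1$. Glue the induced $G_\C$-bundle into the pullback of $Q_0$ around $k$ points $t_i\in T$, using flat trivialisations. The result is a $G_\C$-bundle $Q\to T\times\proj$ with characteristic number $k$. Put $\EE=\ad Q$. It equals $\ad Q_0$ on $T_\infty=T\times\{\infty\}$, so it is semistable on almost every $T\times\{w\}$. It is trivial on $\{z\}\times\proj$ for $z\neq t_i$.

We claim that {\em no nonzero proper saturated $\FF\subset\EE$ has degree zero on both rulings}. Such an $\FF$ would be independent of $w$ away from the $t_i$. It would also be a subbundle along $T_\infty$, where it would consist of some root spaces and a constant subspace of the Cartan algebra. Let $\mathfrak f\subset\g_\C$ be this subspace. In the frame of $\EE$ near $(t_1,\infty)$, the subbundle $\FF$ is given by $\exp(-(zw)^{-1}\ad e)\,\mathfrak f$. This must be continuous at $(z,w)=(0,\infty)$, so $\mathfrak f$ is invariant under $\ad e$. It is also invariant under the Cartan algebra, which together with $e$ generates $\g_\C$. Thus $\mathfrak f$ is an ideal, and the claim follows.

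{\em The metric.} The space $H^1(T,\ad Q_0)$ is the Cartan algebra, so the deformations of $Q_0$ as a torus bundle form a complete family. Hence near $T_\infty$ the holomorphic structure of $Q$ is $\bar\partial_{Q_0}+\zeta(w)d\bz$, with $\zeta$ holomorphic at $\infty$ and valued in the Cartan algebra. For the standard metric, $F_{z\bz}=F_{w\bw}=0$ and $|F|=O(|w|^{-2})$ there. Extend this metric to a smooth reduction of $Q$ to $G$, and let $h_0$ be the induced metric on $\EE$.

Suppose that a nonzero proper saturated $\FF\subset\EE|_X$ has degree $\geq0$. By Fubini's theorem, its degree is a positive multiple of
$$\int_\C\deg(\FF|_{T\times\{w\}})+\int_T\deg(\FF|_{\{z\}\times\C}).$$
The first integrand is nonpositive almost everywhere, by semistability. For almost every $z$, the subbundle $\FF|_{\{z\}\times\C}$ is a holomorphic map of finite energy to a Grassmannian, and so extends over $\proj$. The second integrand is therefore nonpositive too, and it vanishes only when this map is constant. It follows that $\FF$ is independent of $w$ away from the $t_i$, and has degree zero on almost every torus. Being determined by its restriction to one torus, it extends algebraically to $T\times\proj$. This contradicts the claim, so the metric $h$ exists.

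{\em The holonomy.} The bracket is a bounded holomorphic section of the instanton $\Hom(\Lambda^2\EE,\EE)$. Bounded subharmonic functions on $X$ are constant, so the Weitzenb\"ock formula shows that the bracket is parallel. The connection thus comes from one on $Q$ with compact holonomy, and it reduces to a $G$-instanton with instanton number $k$.

A parallel projection of $\EE$ is bounded and holomorphic, so it extends over $T_\infty$. Its image is a direct summand, and hence has degree zero on both rulings. By the claim, the holonomy acts irreducibly on $\g_\C$. Its Lie algebra is a nonzero submodule of $\g$, so the holonomy is $G$.

For the last statement, we may pass to a finite cover and assume that the group is a product of simply connected simple groups and a torus. Take the above instantons for the simple factors, translated in $w$ so that their adjoint bundles are pairwise non-isomorphic. For the torus take a flat connection with dense holonomy group. The Lie algebra of the holonomy of the product has the Lie algebra of each factor as a quotient module. These modules have no common constituents, so the holonomy is the whole group. \pfend

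\section{Conclusion}

The correspondence of \cite{J2} thus holds for every compact structure group, with finite energy as its only hypothesis. For the orthogonal and symplectic groups, the extra structure involves only the point mass of $V\star V$ at the origin. By (\ref{duality}) it is an isomorphism $\tau:\sigma_0^*V^\vee\to V$, with $\tau(-\xi)=-\tau(\xi)^t$ in the orthogonal case and $\tau(-\xi)=\tau(\xi)^t$ in the symplectic case. For the exceptional groups our conditions are global, since they involve the $L^2$-cohomology of the bundles $V\otimes\sigma_\eta^*V$.

Two questions are not treated here. The proof of theorem \ref{product} shows that $V_1\star V_2$ is wild, with singularities contained in $S_1+S_2$, but it does not compute the polar parts and parabolic weights. Also, theorem \ref{exist} concerns integer instanton numbers only. Theorem \ref{main} applies equally to fractional ones, and we have not determined which of these occur for a given group.

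\end{document}
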